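\documentclass[aps,twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newtheorem{result}{Result}
\begin{document}

\title{Quantum dynamical echo in multilevel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The times at which the quantum fidelity returns exactly to one are studied
for systems with any finite number $N$ of levels. For time independent
Hamiltonians we prove an alternative under an explicit generic condition:
either all occupied gaps are commensurate and the fidelity is periodic, or
there are at most $\binom{2N-2}{N-1}$ echo times in all. We determine exactly
which pairs of eigenbases obey this alternative for all spectra and states.
With no generic condition, infinitely many echoes still force a periodic echo
for three levels, but not for four. For arbitrary static or periodically
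driven systems, $2N-2$ successive stroboscopic echoes imply all the later
ones, while $2N-3$ of them can be followed by zero fidelity. This gives a
necessary and sufficient condition for periodic echo of any state.
\end{abstract}
\maketitle

\section{Introduction}

Two states driven by the same Hamiltonian keep their distance for ever.
Peres therefore suggested that the stability of quantum motion be tested by
changing the Hamiltonian and keeping the state \cite{peres}. Let $U(t)$ and
$\tilde U(t)$ be the propagators of two Hamiltonians $H$ and $\tilde H$ on a
space of dimension $N\ge2$, with $\hbar=1$. The fidelity, or Loschmidt echo,
of a normalized state $\ket\alpha$ is
\begin{equation}
f(t)=|\bra\alpha\tilde U^\dagger(t)U(t)\ket\alpha|^2 .
\end{equation}
We call a real number $t$ an {\it echo time} if $f(t)=1$, that is, if
\begin{equation}
U(t)\ket\alpha=\lambda\,\tilde U(t)\ket\alpha ,\qquad |\lambda|=1 .
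\label{echo}
\end{equation}
The set $\E$ of echo times always contains $t=0$. There is a {\it periodic
echo} if $\E$ contains all integer multiples of some $T>0$, as it does when
$f$ is periodic.

Most work on the fidelity concerns its decay \cite{jala,gorin,garcia}. Exact
recovery has been studied mainly for a single evolution, where revivals come
from commensurate levels \cite{robinett,danner} or from arithmetic properties
of the Floquet operator \cite{anand}. Tight bounds are known for approximate
recurrence \cite{kotowski}, and self-similar revivals have been found under
quasiperiodic driving \cite{zhou}. The echo problem is different, since the
two trajectories need only meet, and may do so far from the initial state.

For $N=2$, Sankaranarayanan, Sheeba and Lakshmanan \cite{ssl} expanded $f$ in
its four frequencies and obtained the rationality of the ratio of the two
level spacings as the condition for periodicity. They also found a periodic
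echo under resonant driving, and proposed the multilevel case for further
study. A list of frequencies does not settle that case. Fourier coefficients
may cancel, and a fidelity which is not periodic may still reach one
infinitely often. To our knowledge, the structure of $\E$ for multilevel
systems has not been determined before.

In the next section we prove the commensurability criterion for every $N$, in
a stronger form: if the gaps are incommensurate, the total number of echoes
is bounded. We identify the eigenbases for which this holds, and show that
four is the least number of levels which allows an endless echo with no
period. In section III we find the exact number of stroboscopic echoes which
guarantees a periodic echo. It is $2N-2$, whereas the usual linear recurrence
argument needs $2N(N-1)$.

Several tools are borrowed. The complexification in section II, and the
binomial number it produces, follow Haagerup's count of cyclic roots of prime
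length \cite{haagerup}; see also \cite{sun} for vectors unbiased to two
bases. Our condition on populations is an analogue of the resonance
conditions for hyperplane arrangements \cite{stv,cdfv}. The aperiodic set
which we realize with four levels is due to Kurasov and Sarnak \cite{ks}.
Section III uses the periodicity theorem of Fine and Wilf \cite{fw}.

\section{Time independent case}

Let us resolve the initial state into its nonzero components in the
eigenspaces of each Hamiltonian,
\begin{equation}
\ket\alpha=\sum_{k=1}^n\ket{a_k}=\sum_{l=1}^m\ket{\tilde a_l}.
\end{equation}
Here $H\ket{a_k}=E_k\ket{a_k}$ with distinct $E_k$, and
$\tilde H\ket{\tilde a_l}=\tilde E_l\ket{\tilde a_l}$ with distinct
$\tilde E_l$. Degenerate spectra are allowed. The populations
$p_k=\langle a_k|a_k\rangle$ and
$\tilde p_l=\langle\tilde a_l|\tilde a_l\rangle$ are positive. The
differences $E_k-E_{k'}$ and $\tilde E_l-\tilde E_{l'}$ are the {\it occupied
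gaps}. They are {\it commensurate} if all of them are integer multiples of
one positive number.

The times at which each evolution separately restores $\ket\alpha$, up to a
phase, form a group $G$, and $f(t+T)=f(t)$ for $T\in G$. If the occupied gaps
are incommensurate, $G=\{0\}$. If they have greatest common divisor
$\omega_0>0$, then
\begin{equation}
G=T_0\mathbb Z,\qquad T_0=2\pi/\omega_0 .
\label{T0}
\end{equation}
In the trivial case $n=m=1$ we have $G=\mathbb R$.

Write $A_I$ for the span of the $\ket{a_k}$ with $k\in I$, and $\tilde A_J$
for the span of the $\ket{\tilde a_l}$ with $l\in J$. By a {\it splitting} of
$\ket\alpha$ we mean a pair of nonempty proper subsets
$I\subset\{1,\dots,n\}$, $J\subset\{1,\dots,m\}$ such that
\begin{gather}
\sum_{k\in I}p_k=\sum_{l\in J}\tilde p_l ,\label{S1}\\
A_I\cap\tilde A_J\ne\{0\},\qquad A_{I^c}\cap\tilde A_{J^c}\ne\{0\}.
\label{S2}
\end{gather}
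We now show that, without a splitting, the two trajectories can meet at only
finitely many states.

Let $L$ be the linear space of all $w=(u,v)\in\mathbb C^{n+m}$ with
\begin{equation}
\sum_k u_k\ket{a_k}=\sum_l v_l\ket{\tilde a_l}.
\label{L}
\end{equation}
It contains $(1,\dots,1)$, and $u$ determines $v$, so its dimension $d$
satisfies $1\le d\le n$. Let $\bar L$ be the complex conjugate space. For
$w\in L$ and $w'\in\bar L$, the scalar product of the vectors (\ref{L})
belonging to $\overline{w'}$ and $w$ can be computed in two ways, which gives
\begin{equation}
\sum_k p_k u_ku'_k=\sum_l\tilde p_l v_lv'_l .
\label{pair}
\end{equation}
With $1/w$ denoting the coordinatewise reciprocal, define the algebraic set
\begin{equation}
X=\{w\in(\mathbb C^*)^{n+m}:\ u_1=1,\ w\in L,\ 1/w\in\bar L\}.
\end{equation}
By eq.~(\ref{echo}), every echo time gives a point $w(t)\in L$ with
\begin{equation}
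u_k=e^{-i(E_k-E_1)t},\qquad v_l=\lambda e^{-i(\tilde E_l-E_1)t}.
\end{equation}
These coordinates have modulus one, so $1/w(t)=\overline{w(t)}$ and
$w(t)\in X$. If $w(t)=w(t')$, comparison of the $u_k$ and of the ratios
$v_l/v_1$ shows that $t-t'\in G$. Hence $\E$ is a union of at most $|X|$
cosets of $G$.

Suppose that $X$ is infinite. Then it contains an irreducible algebraic
curve. The coordinates extend to meromorphic functions on the compact Riemann
surface of this curve. They are not all constant, so one of them has a pole.
In a local parameter $z$ at that pole, $w(z)\in X$ for small $z\ne0$. Let the
integers $\mu_k$ and $\tilde\mu_l$ be the orders of $u_k(z)$ and $v_l(z)$ at
$z=0$. They are not all equal, since $\mu_1=0$ and one of them is negative.

Fix $\zeta\ne0$, put $w=w(\zeta z)$ and $w'=1/w(z)$ in eq.~(\ref{pair}), and
let $z\to0$. We obtain
\begin{equation}
\sum_k p_k\,\zeta^{\mu_k}=\sum_l\tilde p_l\,\zeta^{\tilde\mu_l}
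\qquad\hbox{for all }\zeta\ne0 .
\label{orders}
\end{equation}
All coefficients are positive. Thus the same exponents occur on both sides,
and there are at least two of them. Let $\mu$ be the smallest, and put
$I=\{k:\mu_k=\mu\}$ and $J=\{l:\tilde\mu_l=\mu\}$. These sets are nonempty
and proper, and the coefficient of $\zeta^\mu$ gives eq.~(\ref{S1}).

The leading Laurent coefficient of $w(z)$ is a nonzero element of $L$
supported on $I$ and $J$. By eq.~(\ref{L}) it gives a nonzero vector in
$A_I\cap\tilde A_J$. The leading coefficient of $1/w(z)$ is a nonzero element
of $\bar L$ supported on the indices of largest order. Its conjugate gives a
nonzero vector in $A_{I^c}\cap\tilde A_{J^c}$. So $(I,J)$ is a splitting.

Therefore $X$ is finite when there is no splitting, and it remains to count
its points. The map $w\mapsto([w],[1/w])$ identifies $X$ with the open subset
$w_1w'_1\ne0$ of the set $Y\subset\mathbb P(L)\times\mathbb P(\bar L)$
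defined by
\begin{equation}
w_1w'_1=w_2w'_2=\dots=w_{n+m}w'_{n+m}.
\end{equation}
In the Segre embedding these equations are linear, and
$\mathbb P^{d-1}\times\mathbb P^{d-1}$ has degree $\binom{2d-2}{d-1}$.
B\'ezout's inequality states that a section of a projective variety by any
number of hyperplanes has no more irreducible components than the degree of
the variety \cite{fulton}. Each point of the finite open set $X$ is a
component of $Y$. Since $d\le n$,
\begin{equation}
|X|\le M_n,\qquad M_n=\binom{2n-2}{n-1}.
\label{count}
\end{equation}
The two Hamiltonians may be exchanged, so $n$ can be taken as the smaller
number of occupied levels. We have proved the following.

\begin{result}
If $\ket\alpha$ has no splitting, $\E$ is a union of at most $M_n$ cosets of
$G$. In particular, the following are equivalent: (a) $f$ is periodic;
(b) $\E$ has more than $M_n$ elements; (c) the occupied gaps are
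commensurate.
\end{result}

The reach of this result is seen from four cases.

\medskip\noindent
(i) {\it Generic populations.} If no nontrivial partial sum of the $p_k$
equals one of the $\tilde p_l$, Result 1 applies whatever the eigenvectors
are. Suppose, for instance, that $H$ and $\tilde H$ share no spectral
projector other than $0$ and $1$. Then eq.~(\ref{S1}) requires
$\bra\alpha(P-\tilde P)\ket\alpha=0$ for one of finitely many nonzero
differences of spectral projectors. So Result 1 holds for almost every state.

\medskip\noindent
(ii) {\it Generic eigenbases.} Let $\{\ket{\phi_k}\}$ and
$\{\ket{\tilde\phi_l}\}$ be orthonormal eigenbases, and suppose that no minor
of the matrix $\langle\tilde\phi_l|\phi_k\rangle$ vanishes. Such bases are
called completely incompatible, and they form an open dense set
\cite{debievre}. The span of $r$ vectors of the first basis then meets the
span of $s$ vectors of the second only in zero if $r+s\le N$, for otherwise
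an $(N-s)\times r$ submatrix would have a nonzero kernel.

A splitting would divide each basis in two, according to whether or not the
energy is one of those labelled by $I$, or by $J$. The two conditions
(\ref{S2}) would then require both $r+s>N$ and $(N-r)+(N-s)>N$. This is
impossible, so Result 1 holds for {\it every} state.

\medskip\noindent
(iii) {\it A vanishing minor.} In this case some $\ket x\ne0$ lies in the
span of $r$ vectors of the first basis and in the span of $N-r$ vectors of
the second. These spans together do not fill the space, so some $\ket y\ne0$
is orthogonal to both. Assign distinct energies in $\sqrt2+\mathbb Z$ to the
selected vectors of each basis, and distinct integers to the others. For
$\ket\alpha\propto\ket x+\ket y$ both evolutions agree at all times $2\pi j$.

Now $H$ has an occupied gap $\sqrt2+h$ and $\tilde H$ has an occupied gap
$\sqrt2+\tilde h$, with integers $h,\tilde h$. An integer shift of the
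selected energies of $\tilde H$ makes $h\ne\tilde h$, and these gaps are then
incommensurate. Together with (ii), this shows that {\it the equivalence in
Result 1 holds for all spectra and all states if and only if no minor of the
overlap matrix vanishes}.

\medskip\noindent
(iv) {\it Two levels.} Let $H$ and $\tilde H$ be noncommuting, with gaps
$\omega,\tilde\omega>0$, and let $\ket\alpha$ be an eigenstate of neither.
Case (ii) applies, with $M_2=2$. If $\tilde\omega/\omega$ is irrational, the
state is recovered at no more than one nonzero time. An example in section
III shows that one such time can occur.

If $\tilde\omega/\omega=r/s$ in lowest terms, $f$ is periodic, as found in
\cite{ssl}. Its least period is $T_0=2\pi s/\omega$ or $T_0/2$, because there
are at most two echoes in each period $T_0$. This corrects the value
$2\pi/|r(r^2-s^2)\omega|$ given in \cite{ssl} for $r\ne s$, which is at most
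$T_0/6$.

\subsection{Three occupied levels}

When $n\le3$ we can also treat states which have a splitting, with no
restriction on $m$ or $N$. One of $I$ and $I^c$ then has a single element.
Passing to complements if necessary, we take $I=\{k\}$. By eq.~(\ref{S2}),
$\ket{a_k}\in\tilde A_J$. The vector $\ket x=\sum_{l\in J}\ket{\tilde a_l}$
is the orthogonal projection of $\ket\alpha$ on $\tilde A_J$, so
\begin{equation}
\langle x|a_k\rangle=\langle\alpha|a_k\rangle=p_k=\langle x|x\rangle ,
\end{equation}
where the last step is eq.~(\ref{S1}). It follows that $\ket x-\ket{a_k}$ has
norm zero, and $\ket x=\ket{a_k}$.

Put $\ket y=\ket\alpha-\ket x$. Both $U(t)\ket y\in A_{I^c}$ and
$\tilde U(t)\ket y\in\tilde A_{J^c}$ are orthogonal to $\ket x$. The scalar
product of eq.~(\ref{echo}) with $\ket x$ is therefore
\begin{equation}
e^{-iE_kt}\langle x|x\rangle=\lambda\bra x\tilde U(t)\ket x .
\end{equation}
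This is a case of equality in the Schwarz inequality, and it gives
$U(t)\ket x=\lambda\tilde U(t)\ket x$. Thus eq.~(\ref{echo}) holds for
$\ket\alpha$ if and only if it holds for $\ket x$ and $\ket y$ with the same
$\lambda$.

The vector $\ket y$ occupies $n-1$ levels of $H$, and we repeat the step if
it has a splitting. In the end $\ket\alpha$ is a sum of {\it pieces}: at most
two eigenvectors of $H$, and one nonzero vector $\ket y$ without a splitting.
Equation (\ref{echo}) holds if and only if it holds for every piece, with a
common $\lambda$.

Let $\Gamma$ be the set of echo times $t$ at which every piece is an
eigenvector of $U(t)$. At such a time each piece is also an eigenvector of
$\tilde U(t)$, and the ratio of its two eigenvalues is the same for all
pieces. Hence $\Gamma$ is a closed subgroup of $\mathbb R$, and
$\E+\Gamma=\E$.

Suppose that $t,t'\in\E$, with phases $\lambda,\lambda'$, satisfy
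$U(t)\ket y\propto U(t')\ket y$. Then every piece $\ket\xi$ obeys
$U(t)\ket\xi=c_\xi U(t')\ket\xi$ for some phase $c_\xi$, and consequently
\begin{equation}
\tilde U(t)\ket\xi=(\lambda'/\lambda)\,c_\xi\,\tilde U(t')\ket\xi .
\end{equation}
These two relations say that $t-t'\in\Gamma$. By eq.~(\ref{count}) applied to
$\ket y$, the vectors $U(t)\ket y$ with $t\in\E$ lie on at most $M_3=6$ rays.
So $\E$ consists of at most six cosets of $\Gamma$, which is $\{0\}$,
$T\mathbb Z$ or $\mathbb R$.

\begin{result}
Let $\ket\alpha$ occupy at most three levels of one of the Hamiltonians. Then
$\E$ has at most six elements, or is periodic with at most six elements per
period, or is the whole line. In particular, seven echo times imply a
periodic echo.
\end{result}

\subsection{Aperiodic echo under weak perturbation}

With four levels this conclusion fails, even for $\tilde H$ arbitrarily close
to $H$. Take any exponential sum
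\begin{equation}
Z(t)=\sum_{k=1}^Nc_ke^{-iE_kt},\qquad Z(0)=0,
\label{Z}
\end{equation}
with distinct real $E_k$ and nonzero $c_k$. Let
$H\ket{\phi_k}=E_k\ket{\phi_k}$, and for $\eta>0$ define the unit vectors
\begin{equation}
\begin{split}
\ket\chi&\propto\ket{\phi_1}+\eta\sum_{k\ge2}\ket{\phi_k},\\
\ket\alpha&\propto\eta c_1\ket{\phi_1}+\sum_{k\ge2}c_k\ket{\phi_k}.
\end{split}
\end{equation}
Then $\bra\chi U(t)\ket\alpha=\kappa Z(t)$, where $\kappa>0$ tends to zero
with $\eta$. We choose
\begin{equation}
\tilde H=RHR,\qquad R=1-2\ket\chi\bra\chi .
\end{equation}
The perturbation $\tilde H-H$ has rank at most two. It tends to zero with
$\eta$, because the limit of $R$ commutes with $H$. Since $Z(0)=0$, we have
$R\ket\alpha=\ket\alpha$ and $\tilde U(t)\ket\alpha=RU(t)\ket\alpha$. Hence,
exactly,
\begin{equation}
f(t)=\big(1-2\kappa^2|Z(t)|^2\big)^2 .
\end{equation}
Once $\kappa\sum_k|c_k|<1$, the echo times are precisely the real zeros of
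$Z$.

For $N=4$, let us take
\begin{equation}
Z(t)=3\sin at+\sin bt,\qquad a>b>0,\quad a/b\notin\mathbb Q .
\label{KS}
\end{equation}
This changes sign between successive extrema of $\sin at$, so the echoes go
on for ever with bounded waiting time. Suppose that $Z(jT)=0$ for all $j$,
with $T>0$. Then $\sin^2(ajT)\le1/9$ for all $j$, whereas its mean over $j$
is $1/2$ unless $aT\in\pi\mathbb Z$. Thus $aT\in\pi\mathbb Z$, and then
$bT\in\pi\mathbb Z$, contrary to the choice of $a/b$.

\begin{result}
The real zero set of every $N$-term sum (\ref{Z}) is the set of echo times of
an $N$-level system with an arbitrarily weak static perturbation. The least
$N$ which allows infinitely many echoes without a periodic echo is four.
\end{result}

Kurasov and Sarnak proved that the zeros of (\ref{KS}) form a Fourier
quasicrystal which meets every arithmetic progression in a finite set
\cite{ks}. More generally, every Fourier quasicrystal on the line with unit
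masses is the zero set of an exponential sum with real frequencies \cite{ou}.
So each of them, translated to contain the origin, is the echo set of an
undriven system.

\section{Time dependent case}

We now let $H(t)$ and $\tilde H(t)$ have a common period $T$ and be otherwise
arbitrary. Static Hamiltonians are included, with any $T>0$. Put $F=U(T)$,
$\tilde F=\tilde U(T)$, $f_j=f(jT)$ and $\ket{\alpha_j}=F^j\ket\alpha$. The
two evolved states have the projectors
\begin{equation}
\Pi_j=\ket{\alpha_j}\bra{\alpha_j},\qquad
\tilde\Pi_j=\tilde F^j\Pi_0\tilde F^{-j}.
\end{equation}
Their difference is a combination of at most $2N(N-1)+1$ geometric sequences
in $j$. So $2N(N-1)$ successive echoes imply all the others. We shall reduce
this number to its true value.

The orbit $\{\ket{\alpha_j}\}$ spans a space $\K$. In this section $n$
denotes its dimension, which is the number of distinct eigenvalues of $F$
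occupied by $\ket\alpha$. The vectors
$\ket{\alpha_0},\dots,\ket{\alpha_{n-1}}$ form a basis of $\K$. If $n=1$, the
single echo $f_1=1$ makes $\ket\alpha$ a common eigenvector, and all $f_j=1$.
We therefore assume $n\ge2$.

The overlaps $\sigma_k=\langle\alpha_j|\alpha_{j+k}\rangle$ do not depend on
$j$. Define
\begin{equation}
S=\{k:\ 1\le k\le n,\ \sigma_k\ne0\},\qquad g=\gcd S .
\end{equation}
The set $S$ is nonempty, since $\ket{\alpha_n}\in\K$ cannot be orthogonal to
a basis of $\K$. For each residue $r$ modulo $g$, let $\K_r$ be spanned by
the $\ket{\alpha_j}$ with $0\le j<n$ and $j\equiv r$.

Among $\ket{\alpha_0},\dots,\ket{\alpha_n}$, vectors with incongruent indices
are orthogonal. Hence $\K$ is the orthogonal sum of the $\K_r$, and
$\ket{\alpha_n}\in\K_n$. It follows that $F\K_r\subset\K_{r+1}$. Going round
the cycle shows that all these spaces have the same dimension, so
\begin{equation}
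F\K_r=\K_{r+1},\qquad \ket{\alpha_j}\in\K_j\quad(j\in\mathbb Z).
\label{cycle}
\end{equation}

Consider the graph on the vertices $0,1,\dots,2n-3$ in which $j$ and $j'$ are
joined when $\langle\alpha_j|\alpha_{j'}\rangle\ne0$. Form a word of length
$2n-2$ by writing at position $j$ the name of the connected component of $j$.
Every $k\in S$ is a period of this word, in the sense that letters at
distance $k$ agree.

The theorem of Fine and Wilf \cite{fw} states that a word with periods $k$
and $k'$, of length at least $k+k'-\gcd(k,k')$, also has period $\gcd(k,k')$.
For distinct $k,k'\le n$ the required length is at most $2n-2$. By repeated
use of the theorem, our word has period $g$. Thus any two vertices which are
congruent modulo $g$ are connected by a path.

The product of the projectors along a path from $j$ to $j'$ is a nonzero
multiple of $\ket{\alpha_j}\bra{\alpha_{j'}}$. Consequently the algebra
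generated by $\Pi_0,\dots,\Pi_{2n-3}$ is
\begin{equation}
\mathcal A=\bigoplus_{r\bmod g}\mathrm{End}(\K_r),
\label{alg}
\end{equation}
acting as zero on the orthogonal complement of $\K$. By eq.~(\ref{cycle}), it
contains {\it every} $\Pi_j$.

So far the perturbed evolution has played no part. Let
$D=F^\dagger\tilde F$. In the operator norm,
\begin{equation}
\begin{split}
e_j&\equiv\|\Pi_j-\tilde\Pi_j\|=\sqrt{1-f_j},\\
\|[D,\Pi_j]\|&=\|\tilde F\Pi_j\tilde F^\dagger-\Pi_{j+1}\| .
\end{split}
\end{equation}
The triangle inequality for $\Pi_{j+1}$, $\tilde\Pi_{j+1}$ and
$\tilde F\Pi_j\tilde F^\dagger$ gives
\begin{equation}
|e_{j+1}-e_j|\le\|[D,\Pi_j]\|\le e_j+e_{j+1}.
\label{tri}
\end{equation}

Let $e_*$ be the largest of $e_1,\dots,e_{2n-2}$, and recall that $e_0=0$.
The commutator of $D$ with each generator of $\mathcal A$ has norm at most
$2e_*$. Its commutator with a product of $s$ generators has norm at most
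$2se_*$. Expanding in a fixed basis of such products, we find
$\|[D,B]\|\le Ce_*\|B\|$ for all $B\in\mathcal A$, where $C$ depends only on
$F$ and $\ket\alpha$. Taking $B=\Pi_j$ and summing the first inequality in
(\ref{tri}), we get $e_j\le C|j|e_*$, that is,
\begin{equation}
1-f_j\le C^2j^2\max_{1\le k\le2n-2}(1-f_k).
\label{stable}
\end{equation}
Equation (\ref{tri}) also shows that all $f_j$ equal one exactly when $D$
commutes with $\mathcal A$. By eq.~(\ref{alg}), this means that $D$ is a
scalar on each $\K_r$.

\begin{result}
For $n\ge2$ the following are equivalent: (a) $f(jT)=1$ for
$j=1,\dots,2n-2$; (b) $f(jT)=1$ for every integer $j$; (c) there are phases
$\lambda_r$ such that $\tilde F=\lambda_rF$ on $\K_r$ for each $r$. In
particular, $2N-2$ echoes suffice for every $N$-level system. Imperfect
echoes obey the bound (\ref{stable}), uniformly in $\tilde F$.
\end{result}

The number $2N-2$ cannot be lowered for any $N\ge2$. In an orthonormal basis
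$\ket0,\dots,\ket{N-1}$, take $\ket\alpha=\ket0$ and
\begin{equation}
\begin{split}
F\ket k&=\ket{k+1}\qquad(0\le k\le N-3),\\
F\ket{N-2}&=\cos\theta\,\ket0+\sin\theta\,\ket{N-1},\\
F\ket{N-1}&=-\sin\theta\,\ket0+\cos\theta\,\ket{N-1},\\
D&=1-2\ket{N-2}\bra{N-2}.
\end{split}
\end{equation}
Then $\ket{\alpha_j}=\ket j$ for $0\le j\le N-2$. For $0\le k\le N-2$,
induction shows that $\ket{\alpha_{N-1+k}}$ is $\cos\theta\,\ket k$ plus a
combination of $\ket0,\dots,\ket{k-1}$ and $\ket{N-1}$. Each of
$\ket{\alpha_0},\dots,\ket{\alpha_{2N-4}}$ is thus equal or orthogonal to
$\ket{N-2}$, and is an eigenvector of $D$. Therefore
\begin{equation}
\begin{split}
f_1&=\dots=f_{2N-3}=1,\\
f_{2N-2}&=|\bra{\alpha_{2N-3}}D\ket{\alpha_{2N-3}}|^2=\cos^22\theta .
\end{split}
\end{equation}
At $\theta=\pi/4$, {\it a train of $2N-3$ perfect echoes is followed by zero
fidelity}.

Every unitary matrix is the propagator of a static Hamiltonian, so this
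example needs no driving. For $N=2$ and $0<\theta<\pi/2$ the two Hamiltonians
do not commute, and their gaps can be taken as $2\theta/T$ and $\pi/T$. An
irrational $\theta/\pi$ gives the isolated echo announced in case (iv).

The same number of echoes suffices if the perturbed system is open. Replace
$\tilde F$ by a quantum channel $\Phi$, and put
$f_j=\bra{\alpha_j}\Phi^j(\Pi_0)\ket{\alpha_j}$ for $j\ge0$. Condition (a)
gives $\Phi(\Pi_j)=\Pi_{j+1}$ for $0\le j\le2n-3$. For these $j$, a
Stinespring isometry $W$ of $\Phi$ satisfies
$W\ket{\alpha_j}=\ket{\alpha_{j+1}}\otimes\ket{\xi_j}$ with unit vectors
$\ket{\xi_j}$. Preservation of scalar products gives
$\sigma_k=\sigma_k\langle\xi_j|\xi_{j+k}\rangle$. So $\ket{\xi_j}$ is
constant along the edges of our graph, and depends only on $j$ modulo $g$. By
linearity, $W\ket x=F\ket x\otimes\ket{\xi_r}$ for all $\ket x\in\K_r$.
Equation (\ref{cycle}) then gives $f_j=1$ for all $j\ge0$.

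Result 4 also decides the existence of a periodic echo for the static systems
left out of Result 1. Condition (c) implies $\tilde F^g=(\prod_r\lambda_r)F^g$
on $\K$. For $n=1$ the same holds with $g=1$. Put $\tau=gT$ and
$\prod_r\lambda_r=e^{-i\Delta\tau}$. In the notation of section II, we have
for all $j$
\begin{equation}
\sum_le^{-i\tilde E_lj\tau}\ket{\tilde a_l}
=\sum_ke^{-i(E_k+\Delta)j\tau}\ket{a_k}.
\end{equation}
Distinct geometric sequences are linearly independent, so this is equivalent
to
\begin{equation}
\sum_{l:\ \tilde E_l\equiv E}\ket{\tilde a_l}
=\sum_{k:\ E_k+\Delta\equiv E}\ket{a_k}
\quad\hbox{for all real }E,
\label{crit}
\end{equation}
with congruences modulo $2\pi/\tau$. Conversely, eq.~(\ref{crit}) gives
$f(j\tau)=1$. Thus {\it an arbitrary state has a periodic echo under two
static Hamiltonians if and only if eq.~(\ref{crit}) holds for some $\tau>0$
and some real $\Delta$}.

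Finally, consider the driven two-level system of \cite{ssl} at arbitrary
detuning. Up to a multiple of the identity,
\begin{equation}
\tilde H(t)=H+\epsilon\big(e^{i\nu t}\ket{\phi_1}\bra{\phi_2}
+e^{-i\nu t}\ket{\phi_2}\bra{\phi_1}\big),
\end{equation}
with $\epsilon\ne0$. Let $Q=\ket{\phi_2}\bra{\phi_2}$. Then
\begin{equation}
\begin{split}
U(t)&=e^{-i\nu tQ}\,e^{-i(H-\nu Q)t},\\
\tilde U(t)&=e^{-i\nu tQ}\,e^{-i(\tilde H(0)-\nu Q)t},
\end{split}
\end{equation}
and the first factor drops out of $f$. The remaining static Hamiltonians have
gaps $|\delta|$ and $\Omega=\sqrt{\delta^2+4\epsilon^2}$, where
$\delta=\nu-(E_2-E_1)$, and they fall under case (ii).

If $\delta=0$, or if $\ket\alpha$ is an eigenstate of one of them, at most
one nonzero gap is occupied and $f$ is periodic. This includes the Rabi echo
of \cite{ssl}. In every other case $f$ is periodic if $\delta/\Omega$ is
rational, and there is at most one nonzero echo time if it is not.

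\section{Conclusions}

The rationality condition known for two levels extends to any number of
levels, for every state without a splitting. When the condition fails, such a
state has at most $\binom{2n-2}{n-1}$ echo times. The extension is valid for
all states and spectra precisely when the eigenbases are completely
incompatible. Without any assumption on the eigenvectors, an infinite echo
set is still periodic for three levels, while for four it can be a Fourier
quasicrystal. For static and periodically driven systems alike, a periodic
echo is guaranteed by its first $2N-2$ occurrences, and by no smaller number.

The binomial bound is attained for two levels, but we have not shown it to be
optimal for more. It would be useful to know the true maximal number of
echoes for incommensurate gaps, and how the constant in eq.~(\ref{stable})
depends on the unperturbed orbit.

\end{document}
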